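# Small integer duals of simplicial polytopes by Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igamberdiev and Schulz proved that a simplicial 3-polytope with $n$ integer vertices of norm at most $L$ and maximum degree $\Delta$ has a dual with integer vertices of norm $O(nL^{3\Delta+9})$. We prove the stronger bound $O(L^{3\Delta+5})$ in under a page, by translating the facets of the polar and applying Cramer's rule. We also give a direct proof of their theorem on truncated polytopes, lowering its exponent from about $24.3$ to $12$. Finally, an additional argument removes the dependence on $\Delta$ altogether.

## 1. Introduction

All polytopes are convex and 3-dimensional, and $|\cdot|$ is the Euclidean norm. A *dual* of $P$ is any polytope whose face lattice is opposite to that of $P$. Its graph is the planar dual of the graph of $P$.

### Known results

Every polytope with $n$ vertices has an integer realization with coordinates $O(148^n)$ [2, 8]. Demaine and Schulz [3] proved a polynomial bound for stacked polytopes. Such a bound does not pass directly to the dual, because clearing all denominators in the polar may cost an exponential factor. Igamberdiev and Schulz [5] obtained two results on this problem.

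- **The duality theorem** [5, Theorem 10]. A simplicial polytope with $n$ integer vertices of norm at most $L$ and maximum vertex degree $\Delta$ has a dual with integer vertices of norm $O(nL^{3\Delta+9})$.
- **Truncated polytopes** [5, Theorem 4]. A *truncated polytope* is obtained from a tetrahedron by repeatedly cutting off one vertex. Every truncated polytope with $n$ vertices has an integer realization with coordinates $O(n^{9\log_2 6+1})\subset O(n^{24.27})$.

I know of no later improvement or other proof of either result.

### What is new

The main contribution is a short proof of the duality theorem, with a better bound.

**Theorem 1.** *A simplicial polytope with integer vertices of norm at most $L$ and maximum vertex degree $\Delta$ has a dual with integer vertices of norm $O(L^{3\Delta+5})$. The implied constant is absolute.*

The proof in [5] encodes the polar by a matrix of Colin de Verdière type and identifies such matrices with planar equilibrium stresses. It decomposes these into wheel stresses by the Maxwell–Cremona correspondence and rounds the coefficients. It then recovers a convex polytope by a theorem of Lovász [7].

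We keep one idea from [5], which is to round in units of the product of the determinants around a vertex. We apply it directly to the right-hand sides of the inequalities defining the polar. Integrality then follows from Cramer's rule, convexity is automatic, and one inequality verifies the combinatorial type. No stresses, liftings, decomposition theorems or reconstruction theorem are needed. The relation between Lovász's matrix and translations of facets is known from Izmestiev [6].

Section 2 is the entire proof of Theorem 1. The remaining sections prove two further results.

**Theorem 2.** *Every truncated polytope with $n$ vertices has an integer realization with coordinates $O(n^{12})$.*

The proof in [5] imports the embedding construction for stacked polytopes and uses Lovász's theorem. Ours is a single self-contained induction.

**Theorem 3.** *There is an absolute constant $C$ such that every simplicial polytope with integer vertices of norm at most $L$ has a dual with integer vertices of norm $O(L^C)$, whatever its vertex degrees.*

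In particular, a polynomial grid bound for any class of simplicial polytopes gives one for the dual class. The duality theorem of [5] gives this for classes of bounded degree.

## 2. Proof of the duality theorem

Let $P$ be a simplicial polytope with $0$ in its interior and vertices $w_1,\dots,w_n\in\mathbb Z^3$ of norm at most $R$. For a facet $f=\{i,j,k\}$, put $d_f=|\det(w_i,w_j,w_k)|$. This is a positive integer.

Given numbers $b_1,\dots,b_n$, let $x_f$ solve the three equations $\langle w_m,x\rangle=b_m$ for $m\in f$. By Cramer's rule,

$$
x_f=\frac{b_i\,(w_j\times w_k)+b_j\,(w_k\times w_i)+b_k\,(w_i\times w_j)}{\det(w_i,w_j,w_k)}. \tag{1}
$$

**Lemma 4.** *Let $D>0$ and $T=4R^3D$. If $T\le b_i\le T+D$ for all $i$, then*

$$
Q=\{x:\langle w_i,x\rangle\le b_i\text{ for all }i\}
$$

*is a dual of $P$. Its vertices are the points $x_f$, and $|x_f|\le 15R^5D$.*

*Proof.* Fix a facet $f$ and an index $l\notin f$. By Cramer's rule, $d_fw_l=\sum_{i\in f}c_iw_i$ with integers $c_i$ satisfying $|c_i|\le R^3$. The linear function that equals $1$ on $f$ is less than $1$ at $w_l$. Hence $d_f-\sum c_i$ is a positive integer, and

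$$
d_f\bigl(b_l-\langle w_l,x_f\rangle\bigr)
=d_fb_l-\sum_{i\in f}c_ib_i
\ \ge\ \Bigl(d_f-\sum_{i\in f}c_i\Bigr)T-3R^3D>0 .
$$

So $x_f\in Q$, and the inequalities tight at $x_f$ are exactly those indexed by $f$. Thus $x_f$ is a vertex of $Q$ whose normal cone is the cone over $f$.

These cones cover $\mathbb R^3$, so every linear function attains its maximum over $Q$ at some $x_f$. Therefore $Q$ is bounded and has no other vertices. Its normal cones are the cones over the faces of $P$, so it is a dual of $P$. Finally, (1) gives $|x_f|\le 3R^2(T+D)\le15R^5D$. ∎

*Proof of Theorem 1.* Let $u_1,\dots,u_n$ be the given vertices, and let $s$ be the sum of four affinely independent ones. The points $w_i=4u_i-s$ are the vertices of a similar polytope $P$ with $0$ in its interior. We may take $R=8L$. Put

$$
D_i=\prod_{f\ni i}d_f,\qquad D=\max_i D_i,\qquad T=4R^3D .
$$

**Let $b_i$ be $T$ rounded up to a multiple of $D_i$.**

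For each facet $f=\{i,j,k\}$, the number $d_f$ divides $b_i$, $b_j$ and $b_k$. So $x_f\in\mathbb Z^3$ by (1). By Lemma 4, these points are the vertices of a dual and have norm at most $15(8L)^5D$.

It remains to bound $D$. Since $P$ fits in a cube of side $8L$, we have $\sum_f d_f=6\operatorname{vol}P\le cL^3$ with $c=6\cdot 8^3$. Each $D_i$ is at most the product of the $\Delta$ largest numbers $d_f$. The inequality of arithmetic and geometric means gives

$$
D\le (cL^3/\Delta)^\Delta\le \frac{c^\Delta}{\Delta!}\,L^{3\Delta}\le e^cL^{3\Delta}. \qquad ∎
$$

*Remark.* If the origin is already in the interior, take $w_i=u_i$ and $R=L$. Then $D\le L^{3\Delta}$ is immediate, and the bound is $15L^{3\Delta+5}$.

## 3. Truncated polytopes

We perform the truncations one at a time, keeping the vertices integral and the edges long enough for all later cuts. The idea of giving equal areas to the two lighter parts of a subdivided triangle is adapted from Demaine and Schulz [3]. We use none of their results.

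In this section, *area* means twice the Euclidean area, so lattice triangles have integer area.

**Lemma 5.** *Let $N=N_1+N_2+N_3$ with positive integers $N_i$. A lattice triangle in $[0,K]^2$ of area $A\ge6KN^2$ can be split at an interior lattice point into three triangles, with area $A_i$ opposite the $i$-th corner, so that*

$$
A_i\ge 6KN_i^2,\qquad \frac1{A_i}\le\frac1{A_j}+\frac1{A_k}\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
$$

*Proof.* Assume $N_1$ is largest, and put

$$
\lambda_1=\frac{N_1}N,\qquad \lambda_2=\lambda_3=\frac{N_2+N_3}{2N}.
$$

Then $1/N\le\lambda_2\le\lambda_1<1$. Also $\lambda_iN^2\ge N_i^2+1$ for each $i$. For $i=1$ this follows from $N>N_1$. For $i=2,3$ it follows from $N\ge2N_i$ and $N_2+N_3\ge N_i+1$.

Round the point with barycentric coordinates $\lambda_i$ to a nearest lattice point. Each coordinate moves by at most $1/2$, so the resulting signed areas satisfy $|A_i-\lambda_iA|\le K$. Hence $A_i\ge6KN_i^2>0$, and the point is interior.

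Since $\lambda_iA\ge A/N\ge2K$, we also have $A_i\ge A/(2N)$. Therefore

$$
\Bigl|\frac A{A_i}-\frac1{\lambda_i}\Bigr|\le\frac K{\lambda_iA_i}\le\frac{2KN^2}{A}\le\frac13 .
$$

The numbers $1/\lambda_i$ satisfy all three triangle inequalities with slack at least $1/\lambda_1>1$. So the numbers $A/A_i$ satisfy them too. ∎

*Proof of Theorem 2.* Fix a sequence of truncations producing the required combinatorial type. For a vertex $x$ occurring at any stage, let $N(x)\le n$ be the number of final vertices descended from it. Thus $N(x)=1$ if $x$ is never cut off. Otherwise $N(x)$ is the sum of the values at the three vertices replacing $x$.

Put $K=6n^2$ and $M=K^2$. Let $e_1,e_2,e_3$ be the standard basis and $e_0=-e_1-e_2-e_3$. Let $S$ be the tetrahedron with vertices $Ke_0,\dots,Ke_3$. Parametrize each facet of $S$ by

$$
(a,b)\mapsto ae_i+be_j+(K-a-b)e_k,\qquad a,b\ge0,\quad a+b\le K .
$$

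Lattice points and areas on a facet refer to these coordinates. Such lattice points lie in $\mathbb Z^3$, and each facet has area $M$.

We maintain a simple polytope with integer vertices, and an outer normal for each of its facets, with two properties.

- **(a)** The three normals at each vertex $x$ are the corners of a lattice triangle in a facet of $S$, of area $A(x)\ge6KN(x)^2$.
- **(b)** If an edge $xy$ lies on the facets with normals $w,w'$, then $x-y=\pm\ell\,(w\times w')$ with $\ell>M\bigl(A(x)+A(y)\bigr)$.

*Start.* Take the tetrahedron $Q_0=\{x:\langle e_i,x\rangle\le K^6,\ 0\le i\le3\}$ with normals $Ke_i$. Its vertices are $K^6(1,1,1)$ and the coordinate permutations of $K^6(-3,1,1)$. Every vertex has $A(x)=M=6Kn^2$, and every edge has $\ell=4M^2$. So (a) and (b) hold.

*Step.* Suppose $x$ is to be cut off. Order its normals so that $\det(w_1,w_2,w_3)>0$, and write $A=A(x)$. Below, $(i,j,k)$ runs over the cyclic shifts of $(1,2,3)$. The neighbours of $x$ are $y_i=x-\ell_i\,(w_j\times w_k)$, with $\ell_i$ as in (b).

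Apply Lemma 5 to the triangle $w_1w_2w_3$, taking $N_i$ to be the value of $N$ at the vertex to be created on $xy_i$. This gives a lattice point $w$ with $Aw=A_1w_1+A_2w_2+A_3w_3$. Put $t=\lfloor M/\min_iA_i\rfloor\ge1$. From $A\le M$ and Lemma 5 we get

$$
\frac M{A_i}-\frac MA<t\le\frac M{A_j}+\frac M{A_k}. \tag{2}
$$

Define the integer points

$$
x_i=x-tA_jA_k\,(w_j\times w_k).
$$

By (b) and the right half of (2),

$$
\ell_i-tA_jA_k>M\bigl(A+A(y_i)\bigr)-M(A_j+A_k)=M\bigl(A_i+A(y_i)\bigr). \tag{3}
$$

So $x_i$ lies strictly between $x$ and $y_i$, and the plane through $x_1,x_2,x_3$ cuts off $x$ and no other vertex. The number

$$
\langle w,x-x_i\rangle=\frac{tA_1A_2A_3}{A}\det(w_1,w_2,w_3)
$$

is positive and independent of $i$. Hence $w$ is an outer normal of the new facet.

The normals at $x_i$ are $w,w_j,w_k$, so $A(x_i)=A_i$ and (a) holds. Inequality (3) is (b) for the three shortened edges. For the three new edges,

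$$
x_j-x_k=tA_i\,w_i\times(A_jw_j+A_kw_k)=tA_iA\,(w_i\times w).
$$

The left half of (2) gives $tA_iA>M(A-A_i)=M(A_j+A_k)$, which is (b). Nothing else changes.

The final polytope lies in $Q_0$, so its coordinates have absolute value at most $3K^6=O(n^{12})$. ∎

## 4. Removing the dependence on the degree

In Section 2, each facet imposes a congruence on all three of its vertices. We now perturb the vertices so that one congruence per facet suffices. By planarity, these can be distributed so that each vertex receives at most five.

We use Bertrand's postulate, the bound $\prod_{p\le z}p\le4^z$ for the product of primes (see [1] for both), and the theorem that planar graphs are 4-colourable [9]. The elimination step in the claim below follows the idea of Ekedahl's sieve [4]. An integer vector is *primitive* if its coordinates have greatest common divisor $1$.

*Proof of Theorem 3.* As in Section 2, we may assume that $0$ is in the interior. Number the vertices $u_1,\dots,u_n$ so that each has at most five earlier neighbours. This is possible because every planar graph has a vertex of degree at most five.

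Say that a facet *belongs* to its last vertex. At most five facets belong to any vertex, since at most five vertices of its surrounding cycle span at most five edges of that cycle.

Since $n\le(2L+1)^3$, we may replace $L$ by a larger prime of size $O(L^3)$. So assume that $L$ is prime, that $L>n$, and that $L$ exceeds a suitable absolute constant. Asymptotic notation below refers to $L\to\infty$ and is uniform in the polytope.

**Step 1: perturbing the vertices.** Put

$$
z=\lfloor\log_4L\rfloor,\qquad q=L\prod_{p\le z}p\le L^2 .
$$

Properly colour the vertices with the four vectors $e_0,\dots,e_3$ of Section 3, any three of which form a basis of $\mathbb Z^3$. By the Chinese remainder theorem, choose $v_i\in\{0,\dots,q-1\}^3$ congruent to the colour of $i$ modulo every prime $p\le z$, and to $(1,i,i^2)$ modulo $L$. Set

$$
w_i=qL^4u_i+v_i+qr_i,
$$

where $r_i\in\{1,\dots,z\}^3$ will be chosen in Step 2. For every choice, $|w_i|\le R:=2L^7$.

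We have $|w_i/(qL^4)-u_i|=O(L^{-3})$. Moving each $u_i$ this far changes the orientation determinant of any four of $0,u_1,\dots,u_n$ by $O(1/L)$. These determinants are integers, so the nonzero ones keep their signs. Hence every original facet remains a facet of $P=\operatorname{conv}(w_1,\dots,w_n)$, with $0$ strictly on its inner side. These triangles form a closed surface, so $P$ has no other facets.

The congruences give two more facts. The three vectors $w_i$ of any facet are linearly independent modulo every prime dividing $q$. Also, any three of the $w_i$ are linearly independent over $\mathbb R$, by the Vandermonde determinant modulo $L$.

**Step 2: making the determinants coprime.** We choose $r_1,r_2,\dots$ in order so that, for every $k$:

- **(i)** $w_k$ is primitive, and so is $w_j\times w_k$ for every earlier neighbour $j$;
- **(ii)** the numbers $d_f$ for the facets belonging to $k$ are pairwise coprime.

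By Step 1, no prime dividing $q$ can violate these conditions. Call the other primes *large*. They all exceed $z$. Given the earlier choices, pick $r_k$ uniformly at random.

*Claim. Let $\alpha,\beta$ be linearly independent primitive vectors of norm at most $R^2$. The probability that some large prime divides both $\langle\alpha,w_k\rangle$ and $\langle\beta,w_k\rangle$ is $o(1)$.*

To prove this, note that a nonzero integer of size $L^{O(1)}$ has $O(\log L/\log z)=o(z)$ large prime factors. Note also that if a large prime $p$ does not divide the coordinate $\alpha_m$, then $p\mid\langle\alpha,w_k\rangle$ for at most one of the $z$ values of the $m$-th coordinate of $r_k$, once the other two are fixed.

By symmetry, assume $\alpha_1\ne0$. Since $\alpha$ is primitive, each large prime dividing $\alpha_1$ divides $\langle\alpha,w_k\rangle$ with probability at most $1/z$. These primes contribute $o(1)$ in total.

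Any common prime factor also divides

$$
h=\langle\alpha_1\beta-\beta_1\alpha,\ w_k\rangle .
$$

This is a nonconstant affine function of the last two coordinates of $r_k$ alone, so it vanishes with probability at most $1/z$. Fix those two coordinates with $h\ne0$. There are $o(z)$ large primes dividing $h$ but not $\alpha_1$, and each excludes at most one value of the first coordinate. This proves the claim.

Apply the claim to the following pairs $(\alpha,\beta)$.

1. Take $(e_1,e_2)$. This makes $w_k$ primitive.
2. For each earlier neighbour $j$, take two independent vectors among $w_j\times e_1$, $w_j\times e_2$, $w_j\times e_3$, scaled down to be primitive. If a prime $p$ divides $w_j\times w_k$, then $w_k$ is a multiple of the primitive vector $w_j$ modulo $p$, so $p$ divides both inner products. These pairs give the rest of (i).
3. For each two facets $\{i,j,k\}$ and $\{i',j',k\}$ belonging to $k$, take $(w_i\times w_j,\ w_{i'}\times w_{j'})$. These vectors are primitive by induction. They are independent because any three vertices of $P$ are. These pairs give (ii).

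There are at most $1+5+10$ pairs, so for large $L$ some choice of $r_k$ works for all of them.

**Step 3: choosing the right-hand sides.** Put $D=R^{15}$ and $T=4R^3D$. We choose integers $b_1,b_2,\dots\in[T,T+D]$ in order.

Let $f=\{i,j,k\}$ belong to $k$. Since $w_i\times w_j$ is primitive, the pair $w_i,w_j$ extends to a basis of $\mathbb Z^3$. So there is $y_f\in\mathbb Z^3$ with $\langle w_i,y_f\rangle=b_i$ and $\langle w_j,y_f\rangle=b_j$. Then

$$
x_f=y_f+\frac{b_k-\langle w_k,y_f\rangle}{\det(w_i,w_j,w_k)}\,(w_i\times w_j).
$$

This point is integral if $b_k\equiv\langle w_k,y_f\rangle\pmod{d_f}$. There are at most five such congruences for $b_k$. Their moduli are pairwise coprime and at most $R^3$, so they have a common solution in $[T,T+D]$.

Lemma 4 now gives a dual with integer vertices of norm at most $15R^{20}=O(L^{140})$. In terms of the original $L$, this proves the theorem with $C=420$. We have not tried to optimize this exponent. ∎

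## References

1. M. Aigner and G. M. Ziegler, *Proofs from THE BOOK*, Springer, chapter "Bertrand's postulate".
2. K. Buchin and A. Schulz, On the number of spanning trees a planar graph can have, *Proc. ESA 2010*.
3. E. D. Demaine and A. Schulz, Embedding stacked polytopes on a polynomial-size grid, *Discrete Comput. Geom.* 57 (2017). arXiv:1403.7980.
4. T. Ekedahl, An infinite version of the Chinese remainder theorem, *Comment. Math. Univ. St. Pauli* 40 (1991).
5. A. Igamberdiev and A. Schulz, A duality transform for constructing small grid embeddings of 3d polytopes, *Comput. Geom.* 56 (2016). arXiv:1402.1660. Theorem numbers refer to the arXiv version.
6. I. Izmestiev, The Colin de Verdière number and graphs of polytopes, *Israel J. Math.* 178 (2010). arXiv:0704.0349.
7. L. Lovász, Steinitz representations of polyhedra and the Colin de Verdière number, *J. Combin. Theory Ser. B* 82 (2001).
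8. A. Ribó Mor, G. Rote and A. Schulz, Small grid embeddings of 3-polytopes, *Discrete Comput. Geom.* 45 (2011). arXiv:0908.0488.
9. N. Robertson, D. Sanders, P. Seymour and R. Thomas, The four-colour theorem, *J. Combin. Theory Ser. B* 70 (1997).
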